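\documentclass[a4paper,12pt,reqno]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\Ms}{\boldsymbol{M}}
\newcommand{\Ns}{\boldsymbol{N}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Ak}{\A^{\mathrm{kin}}}
\newcommand{\Adyn}{\A^{\mathrm{dyn}}}
\newcommand{\Ab}{\A^\bullet}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Loc}{\textnormal{\textsf{Loc}}}
\newcommand{\CAlg}{\textnormal{\textsf{C*-Alg}}}
\newcommand{\rce}{\operatorname{rce}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\wick}[1]{{:}#1{:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Dynamical locality of non-perturbatively interacting scalar fields in two dimensions}
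\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study dynamical locality for massive scalar fields with a trigonometric self-interaction, such as the massive sine-Gordon model with $\beta^2<2\pi$, at arbitrary coupling and on all two-dimensional globally hyperbolic spacetimes. After constructing these models as locally covariant theories, we compute the relative Cauchy evolution for conformal perturbations of the metric. The unitaries implementing it generate the local von Neumann algebras, or their even parts if the potential is even. We deduce that a model is dynamically local precisely when its potential is not even, which gives dynamically local theories with a non-perturbative interaction. We also show that the theory determines the mass and the potential, up to the sign of the field.
\end{abstract}

\section{Introduction}

A quantum field theory on a curved background is best regarded as something defined on all backgrounds at once. Brunetti, Fredenhagen and Verch \cite{bfv} made this precise by describing a theory as a functor, which attaches an algebra of observables to each globally hyperbolic spacetime and an embedding of algebras to each embedding of spacetimes; see \cite{fvreview,rejzner} for surveys. When the theory has a dynamical law, in the sense of the timeslice axiom, the functor also records how each observable responds to a compactly supported change of the metric. This response is the \emph{relative Cauchy evolution}, and its generator is the stress-energy tensor.

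Functoriality does not guarantee that a theory describes the same physics in different spacetimes. Fewster and Verch \cite{dynloc} gave counterexamples and proposed an axiom which excludes them. A theory is \emph{dynamically local} if the observables belonging to a region are those which ignore changes of the metric in its causal complement. Among such theories, a subtheory which exhausts the larger theory in one spacetime does so in all of them. The axiom was verified for the massive Klein-Gordon field in \cite{dynloc2}, and Ferguson \cite{ferguson} treated nonminimal coupling and two cases of the algebra of Wick polynomials. It also holds for suitable formulations of the Dirac, Maxwell and inhomogeneous scalar fields (see \cite{fvreview}).

All these examples have linear or affine field equations, and the proofs expand an observable in terms of generators on which the relative Cauchy evolution acts through a classical map. The axiom is meant for quantum field theory in general, however, so the decisive test is a theory with a self-interaction which is not treated as a formal power series. No such expansion is then available. One meets instead an older question, namely whether the stress-energy tensor generates the local observables. For free fields, results of this kind go back to Langerholc and Schroer \cite{ls}; see \cite{cc} for the general problem.

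In this paper we settle both questions for the two-dimensional models with Lagrangian
\begin{equation}\label{eq:lag}
 \tfrac12\nabla^a\phi\nabla_a\phi-\tfrac12m^2\phi^2-\wick{V(\phi)},\qquad V(\varphi)=\int e^{i\beta\varphi}\,d\mu(\beta).
\end{equation}
Here $m>0$, the potential $V$ is real, and $\mu$ is a finite complex measure with compact support in $\{\beta^2<2\pi\}$. No smallness is assumed. We construct \eqref{eq:lag} as a causal locally covariant theory obeying the timeslice axiom. We then prove that the response to conformal perturbations inside a diamond generates its whole von Neumann algebra, unless $V$ is even, in which case it generates the even part (theorem \ref{thm:gen}). The main result is that \emph{the theory is dynamically local if and only if $V$ is not even} (theorem \ref{thm:main}). For example, $V(\varphi)=\lambda\cos(\beta\varphi+\theta)$ gives a dynamically local theory whenever $\lambda\sin\theta\ne0$ and $0<\beta^2<2\pi$. To our knowledge these are the first dynamically local theories with a non-perturbative self-interaction. They are pairwise inequivalent apart from the sign of the field, and none is equivalent to a free member of the family (theorem \ref{thm:ineq}).

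The proof uses large perturbations of the metric, where earlier proofs use infinitesimal ones. Shrinking the metric in a region switches off both the mass and the interaction. Expanding it enormously for a very short time switches on the mass alone, because the interaction has an anomalous dimension. Two such pulses at timelike separation generate a copy of $SL(2,\R)$, from which we recover all even observables. An odd part of $V$ supplies the rest.

The models themselves are well known in flat space \cite{frohlich,ahk}. For the sine-Gordon model, local $S$-matrices and a net of von Neumann algebras on Minkowski space were constructed in \cite{br,bfr}, and Dimock \cite{dimock} studied polynomial interactions with variable coefficients. We need estimates which are uniform under singular changes of the metric, so we give a self-contained construction. It follows the pattern of the algebraic adiabatic limit \cite{bf} and of the timeslice argument in \cite{cf}. We do not treat higher dimensions, polynomial interactions, or $\beta^2\geq2\pi$.

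\section{Local covariance and Dynamical Locality}

\subsection{Locally covariant theories}

The objects of \Loc\ are the two-dimensional oriented and time-oriented globally hyperbolic spacetimes $\Ms$ with finitely many components. Its arrows are the isometric embeddings which preserve both orientations and have causally convex image. Cauchy surfaces are always taken smooth and spacelike, and $K^\perp=\Ms\setminus J(K)$. A \emph{locally covariant theory} (LCT) is a functor $\A$ from \Loc\ to the category \CAlg\ of unital $C^*$-algebras and injective unital $*$-homomorphisms. It is \emph{causal} if causally disjoint regions give commuting subalgebras. It obeys the \emph{timeslice axiom} if $\A(\psi)$ is an isomorphism whenever the image of $\psi$ contains a Cauchy surface.

Let $H(\Ms;O)$ be the set of symmetric tensors $h$, compactly supported in $O$, for which $g+h$ defines an object $\Ms[h]$ of \Loc. The regions $\Ms^\pm=\Ms\setminus J^\mp(\supp h)$ embed in both $\Ms$ and $\Ms[h]$. Under the timeslice axiom they induce isomorphisms $\tau^\pm:\A(\Ms)\to\A(\Ms[h])$, and the relative Cauchy evolution is
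\[
 \rce_{\Ms}[h]=(\tau^-)^{-1}\circ\tau^+ .
\]
By functoriality, it fixes the observables of any region causally disjoint from $\supp h$, and it is intertwined by natural transformations \cite{dynloc}.

\subsection{Dynamical locality}

Let $O\subset\Ms$ be a nonempty causally convex open set with finitely many components. Its \emph{kinematic algebra} $\Ak(\Ms;O)$ is the image of $\A(\Ms|_O)$ in $\A(\Ms)$. For compact $K$ put
\[
 \Ab(\Ms;K)=\{A\in\A(\Ms):\rce_{\Ms}[h]A=A\text{ for all }h\in H(\Ms;K^\perp)\}.
\]
The \emph{dynamical algebra} $\Adyn(\Ms;O)$ is the $C^*$-algebra generated by the $\Ab(\Ms;K)$, where $K$ ranges over the compact sets with a multi-diamond neighbourhood based in $O$. A diamond is the domain of dependence $D(I)$ of the interior $I$ of a compact arc in a Cauchy surface, and a multi-diamond is a finite union of causally disjoint diamonds. (In \cite{dynloc} diamonds must also be relatively compact. Our proofs work with either convention.) The theory is \emph{dynamically local} if $\Ak(\Ms;O)=\Adyn(\Ms;O)$ for all $\Ms$ and $O$.

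We call a compact, acausal, spacelike one-dimensional submanifold $B$ a \emph{slice}. It is a finite union of arcs and circles, and we write $\mathring B=B\setminus\partial B$. Every slice lies in a Cauchy surface, and every Cauchy surface is a level set of a foliation by Cauchy surfaces \cite{bs}.

\section{The Free Field and its Trigonometric Perturbations as LCTs}

\subsection{Construction of the free theory}

Each real smooth solution $u$ of $(\Box+m^2)u=0$ with compactly supported Cauchy data has a Weyl operator $W(u)=e^{i\Phi(u)}$. Here $\Phi(u)=\sigma(\phi,u)$ is the symplectic product with the field, and $[\Phi(u),\Phi(v)]=i\sigma(u,v)$. We write $\phi(\rho)$ for the field integrated against a smooth compactly supported measure $\rho$.

Choose a quasifree Hadamard state on $\Ms$. For a slice $B$, let $\F(B)$ be the von Neumann algebra generated in its GNS representation by the $W(u)$ whose data are supported in $\mathring B$. Equivalently, it is generated by the $e^{i\phi(\rho)}$ with $\supp\rho\subset D(\mathring B)$. Let $\F(\Ms)$ be the norm closure of the union of these algebras; the slices in any one Cauchy surface suffice.

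By Verch's theorem \cite{verch}, any two quasifree Hadamard states are quasi-equivalent on relatively compact regions.\footnote{The argument does not depend on dimension or connectedness. On data supported in a fixed compact set, a Hadamard covariance is bounded above by a multiple of the squared $H^{1/2}\oplus H^{-1/2}$ norm, and hence also below, by the uncertainty relation. Two covariances differ by a smooth kernel, so by a trace class operator, and the criterion of \cite{ay} applies.} So the choice of state is immaterial, and $\F$ is a causal LCT obeying the timeslice axiom, whose arrows are normal on each $\F(B)$. We call an element \emph{even} or \emph{odd} according to its behaviour under $\phi\mapsto-\phi$.

All estimates will be made on a cylinder. Let $\T=\R/2\pi\mathbb Z$ and $\eta=dt^2-dx^2$. Suppose that $\Ms$ is connected, and parametrise a Cauchy surface $\Sigma$ by $\T$ or by a proper open arc of it. Label each point by the parameters $x\pm t$ at which the null geodesics through it meet $\Sigma$, passing to the universal cover if necessary. This identifies $\Ms$ with a causally convex subset of $\R\times\T$, with $g=\Omega^2\eta$ and $\Sigma\subset\{t=0\}$ (cf.\ \cite{bgs}). Given a compact set, we may keep $\Omega$ on a causally convex neighbourhood of it, and extend it to a positive smooth function on the cylinder which equals $1/m$ for large $|t|$. We call the result a \emph{cylinder model}. For disconnected $\Ms$ we use one cylinder per component and take tensor products. In a model,
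\begin{equation}\label{eq:kg}
 (\partial_t^2-\partial_x^2+q)u=0,\quad q=m^2\Omega^2,\qquad \sigma(u,v)=\int(u\dot v-\dot uv)\,dx .
\end{equation}

Let $\cH$ be the Fock space over $\ell^2(\mathbb Z)$, with vacuum $\Psi_0$, number operator $N$ and parity $P=(-1)^N$. Put $\omega_n=\sqrt{n^2+1}$ and $H_0=\sum\omega_na_n^*a_n$. For any potential $q$, let $\psi_n$ solve \eqref{eq:kg} with data $(e^{inx},-i\omega_ne^{inx})$ at $t=0$, and set
\[
 \phi_q=\sum_n(4\pi\omega_n)^{-1/2}\big(\psi_na_n+\overline{\psi_n}a_n^*\big).
\]
The data of $\phi_q$ at $t=0$ do not depend on $q$. We write $\cR(B)$ for the von Neumann algebra generated by those supported in $\mathring B$, and put $Q(k)=\frac12\int k(x)\,\wick{\phi_q(0,x)^2}\,dx$.

\begin{lemma}\label{lem:free}
For real $q$ which is locally in $L^1_tL^2_x$, there is an even unitary propagator $U_q(t,s)$, with generator $H_0+Q(q(t)-1)$, which implements the evolution \eqref{eq:kg}. It depends strongly continuously on $q\in L^1_tL^2_x$. If the $q_l$ are uniformly bounded, $k$ is smooth, and $\delta_l(t)\geq0$ has integral one and support in $[t_0,t_0+1/l]$, then
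$U_{q_l+k\delta_l}(t_0+1/l,t_0)\to e^{-iQ(k)}$ strongly.
\end{lemma}
\begin{proof}
This is the usual external field construction. Since $\sum\omega_n^{-2}<\infty$, the kernels of $Q(k)$ have Hilbert-Schmidt norm at most $C\|k\|_2$. Hence $\|Q(k)\Psi\|\le C\|k\|_2\|(N+1)\Psi\|$, and $Q(k)$ changes $N$ by at most two. The Dyson series relative to $H_0$ therefore converges on finite-particle vectors, also after applying any power of $N$, on every interval where $\int\|q-1\|_2\,dt$ is below a fixed constant. Unitarity, the field equation and both limits follow term by term. Longer intervals are treated by subdivision.
\end{proof}

In a cylinder model the vacuum at early times is a Hadamard state, and by lemma \ref{lem:free} its GNS representation is $\phi_q$. Thus $\F(B)$ is normally isomorphic to $\cR(B)$ for $B\subset\Sigma$, and we identify the two.

\begin{lemma}\label{lem:dual}
Let $B$ be a slice in $\{t=0\}$.
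\begin{enumerate}
\item[(a)] $\cR(B)$ is a factor. It consists of the operators which commute with every $W(u)$ whose data are supported in the complement of $B$.
\item[(b)] Given $r>0$, every $X\in\cR(B)$ has the form $v^*Yv$, with $v\in\cR(K_1)$ and $Y\in\cR(K_2)$, where $K_1,K_2\subset B$ are finite unions of disjoint compact arcs of length less than $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Araki \cite{araki}, commutants and intersections of the algebras generated by closed real subspaces of $H^{1/2}\oplus H^{-1/2}$ correspond to symplectic complements and intersections. The closure of $C_0^\infty(\mathring B)$ in $H^{\pm1/2}$ consists of all elements supported in $B$, and no nonzero element of $H^{-1/2}$ has finite support. Both claims follow.

(b) For a related result on conformal nets, see \cite{cchw}. Let $J\Subset J'\Subset J''$ be short open arcs. Regard two causally disjoint diamonds containing $\bar J$ and $\T\setminus J'$ as a single spacetime. The restriction of a quasifree Hadamard state to it and the corresponding product state are both Hadamard. So $\cR(\bar J)\vee\cR(\T\setminus J')$ is normally isomorphic to the tensor product. The isomorphism is spatial, because both commutants contain a type $\mathrm I_\infty$ factor, generated by a canonical pair in a gap. With (a), this gives a type I factor $\mathcal M$ with $\cR(\bar J)\subset\mathcal M\subset\cR(\bar J')$. A minimal projection $e$ of $\mathcal M$ commutes with a canonical pair in $J''\setminus\bar J'$, so it is infinite in the factor $\cR(\bar J'')$. Hence $e=vv^*$ for an isometry $v\in\cR(\bar J'')$.

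Do this for finitely many arcs $J_i$ with disjoint $\bar J_i''\subset\mathring B$, chosen so that $K_1=\bigcup\bar J_i''$ and $K_2=B\setminus\bigcup J_i$ have short components. Let $\mathcal M,e,v$ now denote the products. Then $vXv^*\in e\cR(B)e=e(\mathcal M'\cap\cR(B))$, so $vXv^*=eY$ with $Y\in\cR(K_2)$ by (a). Thus $X=v^*Yv$.
\end{proof}

\subsection{Construction of the local $S$-matrices}

Fix $\mu$ as in \eqref{eq:lag}. A constant in $V$ only changes phases, so we assume $\mu(\{0\})=0$. Choose $\gamma<\frac12$ such that $\beta^2/4\pi\le\gamma$ on $\supp\mu$, and put $\delta=\frac12-\gamma$.

Let $G\subset\Ms$ be a relatively compact Borel set. A \emph{mollifier} is a family of smooth probability measures $\rho_{\eps,p}$, depending continuously on $p\in\bar G$, such that in local coordinates $\rho_{\eps,p}$ is supported within distance $C\eps$ of $p$ and has density at most $C\eps^{-2}$. This notion is coordinate independent. Let $\Gamma$ be the squared geodesic distance, in a fixed unit of length. Following the locally covariant prescription for Wick ordering \cite{hw}, we define
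\begin{align}
 c_\eps(p)&=-\frac1{4\pi}\iint\log|\Gamma(y,y')|\,d\rho_{\eps,p}(y)\,d\rho_{\eps,p}(y'),\notag\\
 e_\eps(\beta,p)&=e^{\beta^2c_\eps(p)/2}\,e^{i\beta\phi(\rho_{\eps,p})}.\label{eq:vertex}
\end{align}
The operators $v_\eps(p)=\int e_\eps(\beta,p)\,d\mu(\beta)$ are self-adjoint, with norm $O(\eps^{-\gamma})$. A \emph{time function} will mean a bounded Borel function $\tau$ on $G$ such that $\tau(p)<\tau(p')$ whenever $p'\in J^+(p)\setminus\{p\}$. Its level sets are acausal, and so have measure zero. We define the unitary
\begin{equation}\label{eq:dyson}
 S_\eps(G)=\sum_{n\geq0}(-i)^n\int_{\tau(p_1)>\dots>\tau(p_n)}v_\eps(p_1)\cdots v_\eps(p_n)\,d\mathrm{vol}^n,\qquad p_i\in G.
\end{equation}

We also need a flat version with variable couplings. Let $q$ be smooth on $\R\times\T$. Let $\lambda(\beta,p)$ be bounded, real, Borel and even in $\beta$, and suppose that it vanishes for $|t|>T$. Put
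\[
 \|\lambda\|=\int d|\mu|(\beta)\int dt\,\|\lambda(\beta,t,\cdot)\|_{L^2(\T)} .
\]
Define $e^\eta_\eps$ by \eqref{eq:vertex}, using the field $\phi_q$ and the distance of $\eta$. Define $S_\eps(q,\lambda)$ by \eqref{eq:dyson}, using $\tau=t$, the measure $dt\,dx$ and the vertex $\int\lambda e^\eta_\eps\,d\mu$. We write $\|\Psi\|_1=\|(H_0+1)^{1/2}\Psi\|$. The following lemma is proved in appendix \ref{appx}.

\begin{lemma}\label{lem:conv}
There is a bounded continuous real function $d$ such that
\begin{equation}\label{eq:norm}
 e^\eta_\eps(\beta,p)=\big(1+O(\eps^{1/2})\big)\,e^{-\beta^2d(p)/2}\,\wick{e^{i\beta\phi_q(\rho_{\eps,p})}},
\end{equation}
where the colons denote normal ordering on $\cH$. As $\eps\to0$, the operators $S_\eps=S_\eps(q,\lambda)$ converge strongly to a unitary $S=S(q,\lambda)$ which is independent of the mollifier, and
\begin{equation}\label{eq:rates}
 \|(S-S_\eps)\Psi\|\le C\eps^{\delta/2}\|\Psi\|_1,\qquad
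 |\langle\Psi,(S-S_\eps)\Psi'\rangle|\le C\eps^\delta\|\lambda\|\,\|\Psi\|_1\|\Psi'\|_1 .
\end{equation}
The constants depend only on $\mu$, $T$, the mollifier, and upper bounds for $\|\lambda\|$ and $\int_{|t|\le T+1}\|q(t)\|_\infty\,dt$.
\end{lemma}

Since $\|S_\eps(q,\lambda)-S_\eps(q,\lambda')\|\le C\eps^{-\gamma}\|\lambda-\lambda'\|$, the limit $S(q,\lambda)$ is strongly continuous in $\lambda$. For the same reason,
\begin{equation}\label{eq:small}
 S(q_l,\lambda_l)\to1\quad\text{strongly, if $\|\lambda_l\|\to0$ and $q_l$ is bounded in $L^1_tL^\infty_x$.}
\end{equation}

\begin{lemma}\label{lem:S}
The strong limit $S(G)=\lim S_\eps(G)$ exists and is a unitary in $\F(\Ms)$. It is independent of the mollifier and the time function, and is unchanged if $G$ is altered by a null set. Moreover:
\begin{enumerate}
\item[(a)] $\F(\psi)S(G)=S(\psi(G))$ for every arrow $\psi$;
\item[(b)] $S(G)$ lies in the von Neumann algebra generated by the $e^{i\phi(\rho)}$ with $\rho$ supported in any given open set containing $G$;
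\item[(c)] $S(G)=S(G\setminus\Pi)\,S(G\cap\Pi)$ for every Borel set $\Pi$ with $J^-(\Pi)=\Pi$;
\item[(d)] in a cylinder model, $S(G)=S\big(m^2\Omega^2,\,1_G\,\Omega^{2-\beta^2/4\pi}\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Vertices in different components commute, so we may work in one cylinder model. Near the diagonal, $\Gamma$ is smooth and vanishes at null separation. It is therefore the squared distance of $\eta$ times a smooth function, which equals $\Omega^2$ on the diagonal. Hence $e_\eps=\Omega^{-\beta^2/4\pi}e^\eta_\eps+O(\eps^{1-\gamma})$ in norm. For $\tau=t$, lemma \ref{lem:conv} now gives convergence, independence of the mollifier, and (d).

A pair of points which two time functions order oppositely is spacelike separated. The corresponding vertices commute unless one point is within $O(\eps)$ of the light cone of the other, and such pairs have measure $O(\eps)$. By lemma \ref{lem:order}, changing the time function changes $S_\eps(G)$ by $O(\eps^{1-2\gamma})$ in norm, which tends to zero.

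The definition is thus intrinsic, giving (a). For (c), use the time function $t+L\,1_{G\setminus\Pi}$ with $L$ large. Statement (b) is clear for compact $G$, and follows in general by exhausting $G$ in measure with compact subsets.
\end{proof}

We will repeatedly use the following consequence. If $B$ is a slice, $A\in\F(B)$, and $G\cap J^-(B)$ is a null set, then
\begin{equation}\label{eq:star}
 \Ad S(G)\,A=\Ad S(G\cap J^+(B))\,A .
\end{equation}
Indeed, we may apply (c) with $\Pi=\Ms\setminus J^+(B)$. The right-hand factor commutes with $A$ by (b), since $G\cap\Pi\subset B^\perp$ up to a null set.

\subsection{Construction of the interacting theory}

For slices, write $B<B'$ if every future-inextendible causal curve starting in $B$ meets $\mathring B'$. This relation is transitive. It is also directed, as one sees by taking a large part of a late Cauchy surface. If $B<B'$, the compact set $G_{B'B}=J^+(B)\cap J^-(B')$ lies in the open set $D(\mathring B')$. So we may define
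\[
 \alpha_{B'B}:\F(B)\to\F(B'),\qquad A\mapsto\Ad S(G_{B'B})\,A .
\]
This is the evolution from $B$ to $B'$ in the interaction picture. If $B\subset\mathring B'$, it is the inclusion.

\begin{lemma}
If $B<B'<B''$, then $\alpha_{B''B'}\circ\alpha_{B'B}=\alpha_{B''B}$. The $C^*$-inductive limits $\A(\Ms)=\varinjlim\F(B)$ form a causal locally covariant theory.
\end{lemma}
\begin{proof}
By lemma \ref{lem:S}(c) with $\Pi=J^-(B')$, we have $S(G_{B''B'})S(G_{B'B})=S(G)$, where $G$ is the union of the two sets. Now $G\cap J^+(B)=G_{B''B}$ and $G\cap J^-(B)$ is null, so \eqref{eq:star} gives the first claim.

An arrow $\psi$ has causally convex image. It therefore preserves slices, the relation $<$ and the sets $G_{B'B}$. By lemma \ref{lem:S}(a), $\F(\psi)$ intertwines the maps $\alpha_{B'B}$, and so induces an isometric homomorphism $\A(\psi)$. Functoriality is inherited from $\F$. Finally, two causally disjoint slices lie in the interior of a common slice, in whose algebra their algebras commute.
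\end{proof}

We write $j_B:\F(B)\to\A(\Ms)$ for the canonical maps. By construction, $\Ak(\Ms;O)$ is the closure of the union of the $j_B\F(B)$ with $B\subset O$.

\section{The timeslice axiom and relative Cauchy evolution}

\subsection{The timeslice axiom}

\begin{lemma}\label{lem:slice}
For each Cauchy surface $\Sigma$, the maps $j_B$ with $B\subset\Sigma$ extend to an isomorphism $j_\Sigma:\F(\Ms)\to\A(\Ms)$. In particular, $\A$ obeys the timeslice axiom. If $\Sigma'\subset J^+(\Sigma)$ is another Cauchy surface and $A\in\F(B)$ with $B\subset\Sigma$, then
\begin{equation}\label{eq:change}
 j_\Sigma(A)=j_{\Sigma'}(\Ad S(G)\,A)
\end{equation}
for every relatively compact Borel set $G\subset J^+(\Sigma)\cap J^-(\Sigma')$ containing $J^+(B)\cap J^-(\Sigma')$.
\end{lemma}
\begin{proof}
The maps $j_B$ are compatible and isometric, so $j_\Sigma$ exists and has closed range. By directedness, it is onto if its range contains $j_{B'}(A')$ whenever $B'\subset I^+(\Sigma)$ and $A'\in\F(B')$. Put $G'=J^+(\Sigma)\cap J^-(B')$, and choose $B\subset\Sigma$ with $G'\cap\Sigma\subset\mathring B$. Then $A=\Ad S(G')^*A'$ lies in $\F(B)$. For $B''>B,B'$ we have $S(G_{B''B})=S(G_{B''B}\setminus G')S(G')$, and so by \eqref{eq:star}
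\[
 \alpha_{B''B}A=\Ad S(G_{B''B}\setminus G')\,A'=\alpha_{B''B'}A' .
\]
Thus $j_B(A)=j_{B'}(A')$.

If the image of $\psi$ contains a Cauchy surface $\Sigma$, the range of $\A(\psi)$ contains that of $j_\Sigma$, so $\A(\psi)$ is onto. Equation \eqref{eq:change} follows from \eqref{eq:star}.
\end{proof}

\subsection{Relative Cauchy evolution for conformal perturbations}\label{sec:rce}

Fix a Cauchy surface $\Sigma$. Call the interior $I$ of a compact arc in $\Sigma$ \emph{small} if $D^+(I)$ has compact closure. Every point of $\Sigma$ lies in a small arc. We work in a cylinder model containing this closure, in which $D^+(I)$ is the triangle over $I$. We fix $T$ larger than its height and abbreviate $U_q=U_q(T,0)$.

A \emph{conformal perturbation over $I$} is a tensor $h=(\tilde\Omega^2-\Omega^2)\eta$, with $\tilde\Omega>0$ smooth, which is compactly supported in the interior of $D^+(I)$. It leaves the causal structure unchanged, so it belongs to $H(\Ms;D(I))$. We put $\tilde q=m^2\tilde\Omega^2$. We identify $\F(\Ms[h])$ with $\F(\Ms)$ through the Cauchy data on $\Sigma$, and write $S_h(G)$ for the $S$-matrices of $\Ms[h]$.

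A \emph{cap} is the closed triangle over a compact subarc of $I$, or the part of such a triangle with $t\le t_*$ for some $t_*>0$. Every conformal perturbation over $I$ is supported in the interior of a cap.

\begin{lemma}\label{lem:rce}
Let $h$ be a conformal perturbation over $I$, supported in the interior of a cap $Z$. Then $\rce_{\Ms}[h]\circ j_\Sigma=j_\Sigma\circ\Ad R[h]$, where
\begin{equation}\label{eq:R}
 R[h]=S_h(Z)^*\,U_{\tilde q}^*\,U_q\,S(Z)\in\F(\bar I).
\end{equation}
Up to a phase, $R[h]$ is the only unitary in $\F(\bar I)$ with this property.
\end{lemma}
\begin{proof}
The unitary $R^0=U_{\tilde q}^*U_q$ implements the relative Cauchy evolution of the free theory on the model. That evolution fixes data supported off $Z$, so $R^0\in\cR(\bar I)$ by lemma \ref{lem:dual}(a). The change it makes to any data on $\Sigma$ is determined within $Z$. Hence $\Ad R^0$ agrees with the free relative Cauchy evolution of $\Ms$ on Weyl operators, and by normality on all of $\F(\Ms)$. In other words, $\Ad R^0$ is the identification of $\F(\Ms)$ with $\F(\Ms[h])$ through $\Ms^+$.

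Choose a Cauchy surface $\Sigma'$ to the future of $\Sigma$ and $Z$. Denote the isomorphisms of lemma \ref{lem:slice} for $\Ms[h]$ by $j^h$. Then $\tau^-j_\Sigma=j^h_\Sigma$ and $\tau^+j_{\Sigma'}=j^h_{\Sigma'}\Ad R^0$. Let $G\supset Z$ be a compact part of the region between $\Sigma$ and $\Sigma'$. The set $G\setminus Z$ is relatively compact in $\Ms^+$, so lemma \ref{lem:S}(a),(c) gives
\[
 S_h(G)R[h]=S_h(G\setminus Z)R^0S(Z)=R^0S(G\setminus Z)S(Z)=R^0S(G).
\]
For $A\in\F(B)$ and $G$ large, we apply \eqref{eq:change} in both spacetimes to obtain
\[
 \tau^+j_\Sigma(A)=j^h_{\Sigma'}\big(\Ad(R^0S(G))A\big)=j^h_\Sigma(\Ad R[h]\,A)=\tau^-j_\Sigma(\Ad R[h]\,A).
\]
Uniqueness holds because $\F(\bar I)$ is a factor.
\end{proof}

\section{Dynamical Locality}

\subsection{The algebra generated by the relative Cauchy evolution}

We keep the setting of section \ref{sec:rce}. Write $\cR=\cR(\bar I)$, and let $\cR^+$ be its even part. Let $\cN\subset\cR$ be the von Neumann algebra generated by the $R[h]$.

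In this subsection we identify smooth real Cauchy data at $t=0$ with solutions $u$ of the \emph{massless} wave equation on the cylinder. Let $\ell(k,t_0)$ be the solution with data $(0,k)$ at time $t_0$, so that $\sigma(u,\ell(k,t_0))=\int k\,u(t_0,\cdot)\,dx$. A \emph{pulse} is a pair $(k,t_0)$, with $k\geq0$ smooth and $t_0>0$, such that $\{t_0\}\times\supp k\subset D^+(I)$. It defines the symplectic map
\[
 T_{k,t_0}u=u+\ell\big(k\,u(t_0,\cdot),t_0\big).
\]

\begin{lemma}\label{lem:pulse}
For every pulse, $\cN$ contains a unitary $K(k,t_0)$ which conjugates $W(u)$ to $W(T_{k,t_0}u)$. For every cap $Z$, it contains $E_ZS(Z)$, where $E_Z\in\cR^+$ is a unitary independent of $\mu$.
\end{lemma}
\begin{proof}
Given a cap $Z$, choose $\chi_l\in C_0^\infty(\operatorname{int}Z)$ with $0\le\chi_l<1$ and $\chi_l\to1$ pointwise on $\operatorname{int}Z$. Let $h_l$ be the perturbation with conformal factor $\Omega_l^2=(1-\chi_l)\Omega^2$. The potentials $q_l=m^2\Omega_l^2$ are uniformly bounded. They converge in $L^1_tL^2_x$ to the function $q_\infty$ which vanishes on $Z$ and equals $q$ elsewhere. Also $\|1_Z\Omega_l^{2-\beta^2/4\pi}\|\to0$, so $S_{h_l}(Z)\to1$ by lemma \ref{lem:S}(d) and \eqref{eq:small}. Thus $R[h_l]\to E_ZS(Z)$, where $E_Z=U_{q_\infty}^*U_q\in\cR^+$.

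Given a pulse, choose $Z$ containing $\{t_0\}\times\supp k$ in its interior. Let $\delta_l(t)=l\,b(l(t-t_0))$, where $b\in C_0^\infty(0,1)$ is non-negative with integral one. For large $l$, define a perturbation $h_l'$ by
\[
 \Omega_l'^{\,2}=\Omega_l^2+m^{-2}k(x)\delta_l(t).
\]
The potentials $q_l'=q_l+k\delta_l$ are bounded in $L^1_tL^\infty_x$. The interaction, on the other hand, carries a lower power of the conformal factor, and
\[
 \int\delta_l(t)^{1-\beta^2/8\pi}\,dt=O\big(l^{-\beta^2/8\pi}\big).
\]
Since $\mu(\{0\})=0$, dominated convergence gives $\|1_Z(\Omega_l')^{2-\beta^2/4\pi}\|\to0$. So $S_{h_l'}(Z)\to1$ as well. By \eqref{eq:R} and lemma \ref{lem:free},
\[
 R[h_l']R[h_l]^*=S_{h_l'}(Z)^*\,U_{q_l'}^*U_{q_l}\,S_{h_l}(Z)\;\longrightarrow\;U_{q_\infty}(t_0,0)^*\,e^{iQ(k)}\,U_{q_\infty}(t_0,0)
\]
strongly. Call the limit $K(k,t_0)$. Conjugation by $e^{iQ(k)}$ fixes the field and subtracts $k\phi$ from its momentum. The past of the pulse in $\{t\geq0\}$ lies in $Z$, where $q_\infty=0$. So $K(k,t_0)$ implements $T_{k,t_0}$.
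\end{proof}

\begin{lemma}\label{lem:even}
Let $\mathcal M$ be a von Neumann algebra on $\cH$ which contains the commutator subgroup of the group generated by the $K(k,t_0)$. Then $\cR^+\subset\mathcal M$.
\end{lemma}
\begin{proof}
Let $\cL$ be the set of $u$ such that $e^{is\Phi(u)^2}\in\mathcal M$ for all $s\in\R$. It is closed under scalar multiples and under $C^\infty$ limits of data. Conjugation by $e^{is\Phi(v)^2/2}$ implements the transvection $u\mapsto u+s\sigma(u,v)v$. Therefore
\begin{equation}\label{eq:L}
 u,v\in\cL,\quad\sigma(u,v)\ne0\quad\Longrightarrow\quad u+\R v\subset\cL .
\end{equation}
Consequently, if a subspace $L\subset\cL$ is not $\sigma$-orthogonal to $v\in\cL$, then $L+\R v\subset\cL$, since the $u\in L$ with $\sigma(u,v)\neq0$ are dense in $L$.

Take two pulses $(k_i,t_i)$ with $\int k_i=1$, such that every point of the second is in the chronological future of every point of the first. Put $\ell_i=\ell(k_i,t_i)$. The maps $T_i^s=T_{sk_i,t_i}$, extended to $s\in\R$, are one-parameter groups. By d'Alembert's formula, if $k$ is supported in $\supp k_1$ then $\ell(k,t_1)$ equals the constant $\frac12\int k$ on the second pulse. The same holds with the pulses exchanged and the sign reversed. In particular $\sigma(\ell_1,\ell_2)=\frac12$, and
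\begin{equation}\label{eq:sl2}
 T_i^s\ell_i=\ell_i,\qquad T_1^s\ell_2=\ell_2-\tfrac s2\ell_1,\qquad T_2^s\ell_1=\ell_1+\tfrac s2\ell_2 .
\end{equation}
So the group $\mathcal G$ generated by the $T_i^s$ preserves the symplectic plane $E=\operatorname{span}(\ell_1,\ell_2)$ and acts on it as $SL(E)$. It also preserves the symplectic complement $E^\perp$. If $u\in E^\perp$, then $\int k_1u(t_1,\cdot)\,dx=0$, so $(T_1^s-1)u$ vanishes on the second pulse. Thus $(T_2^{s'}-1)(T_1^s-1)=0$ on $E^\perp$, and likewise in the other order, so that $\mathcal G$ is abelian on $E^\perp$.

Since $SL(2,\R)$ equals its own commutator subgroup, the commutator subgroup of $\mathcal G$ is $SL(E)\oplus1$. This contains the transvections along $\ell_1$ and $\ell_2$. Implementers on $\cH$ are unique up to a phase, so $\ell_1,\ell_2\in\cL$.

Now let $J\subset I$ be a compact arc. Fix the second pulse so close to the apex of $D^+(I)$ that $[0,t_*]\times J$ lies in the past of each of its points, for some $t_*>0$. Starting from $\R\ell_2$, we may adjoin one at a time the solutions $\ell(k,t)$ with $k\geq0$ supported in $J$ and $0<t\le t_*$. So $\cL$ contains their closed span. This includes $\ell(k,0)$ and $\partial_t\ell(k,t)|_{t=0}$, whose data are $(0,k)$ and $(-k,0)$. Hence $\cL$ contains all data supported in $I$. For these data $W(u)+W(-u)=2\cos\Phi(u)$ lies in $\mathcal M$, and such operators span a weakly dense subspace of $\cR^+$.
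\end{proof}

It remains to detect the interaction. For $z\in\R$ put $\Psi_z=\exp(\sqrt{4\pi}\,z\,a_0^*)\Psi_0$.

\begin{lemma}\label{lem:first}
Let $Z_s$ be the cap of height $s$ over a fixed compact arc $J\subset I$. There is a strictly positive even continuous function $w$, independent of $\mu$, such that for each $z$
\[
 \langle\Psi_z,S(Z_s)\Psi_0\rangle=1-is\int e^{i\beta z}w(\beta)\,d\mu(\beta)+o(s)\qquad(s\to0).
\]
\end{lemma}
\begin{proof}
The coupling has norm $O(s)$. Take $\eps=s$. By \eqref{eq:rates}, replacing $S$ by $S_\eps$ costs $O(s^{1+\delta})$. The terms of order at least two in its Dyson series have total norm $O(s^{2-2\gamma})$. In the first-order term we use \eqref{eq:norm} and
\[
 \langle\Psi_z,\wick{e^{i\beta\phi_q(\rho)}}\Psi_0\rangle=\exp\Big(i\beta z\int\overline{\psi_0}\,d\rho\Big).
\]
Since $\psi_0=1$ at $t=0$, the claim follows with $w(\beta)=\int_J\Omega^{2-\beta^2/4\pi}e^{-\beta^2d/2}\big|_{t=0}\,dx$.
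\end{proof}

\begin{theorem}\label{thm:gen}
Let $I$ be a small arc. The unitaries $R[h]$ implementing the relative Cauchy evolution for conformal perturbations over $I$ generate the von Neumann algebra $\F(\bar I)$ if $V$ is not even, and its even part if $V$ is even.
\end{theorem}
\begin{proof}
Lemmas \ref{lem:pulse} and \ref{lem:even} give $\cR^+\subset\cN$, and hence $S(Z)\in\cN$ for every cap. If $V$ is even then so are the vertices $v_\eps$. All the $R[h]$ are then even, and $\cN=\cR^+$.

Suppose that $V$ is not even. If every $S(Z_s)$ were even, then $P\Psi_z=\Psi_{-z}$ and lemma \ref{lem:first} would make the Fourier transform of $w\mu$ even. Then $\mu$ would be symmetric, a contradiction. As $\cR^+\subset\cN$, it follows that $\cN$ contains an odd element $Y\neq0$.

Let $X\in\cN'$. Choose nonzero data $u$ supported in $I$, and let $v=\operatorname{sgn}\Phi(u)$. This is an odd self-adjoint unitary, and $\cR=\cR^++\cR^+v$. Both operators $X_\pm=\frac12(X\pm vXv)$ commute with $\cR^+$. Moreover $X_+$ commutes with $v$ and $X_-$ anticommutes with it, so $X_+$ and $X_-P$ lie in $\cR'$. Now $0=[X,Y]=2X_-Y$, whence $(X_-P)Y=0$. In a factor, the product of a nonzero element with a nonzero element of the commutant cannot vanish. So $X_-=0$, and $\cN'=\cR'$.
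\end{proof}

\subsection{Dynamical locality of the interacting theory}

\begin{lemma}\label{lem:bullet}
If $V$ is not even, then $\Ab(\Ms;B)=j_B\F(B)$ for every slice $B$.
\end{lemma}
\begin{proof}
If $h\in H(\Ms;B^\perp)$, then $B$ lies in a region causally disjoint from $\supp h$, so $\rce_{\Ms}[h]$ fixes $j_B\F(B)$.

Conversely, choose a Cauchy surface $\Sigma\supset B$, and let $j_\Sigma(A)\in\Ab(\Ms;B)$. For each small arc $I\subset\Sigma\setminus B$ we have $D(I)\subset B^\perp$. So $A$ commutes with all the $R[h]$ over $I$, and by theorem \ref{thm:gen} with $\F(\bar I)$. By a partition of unity, $A$ commutes with every $W(u)$ whose data are supported in $\Sigma\setminus B$.

Given $\eps>0$, there is a slice $B'\subset\Sigma$ with $B\subset\mathring B'$ such that
\[
 \{Y\in\F(B'):\|Y-A\|\le\eps\}
\]
is nonempty. This set is convex and weakly compact. The automorphisms $\Ad W(u)$ just mentioned commute with one another, are weakly continuous, and preserve the set. By the Markov-Kakutani theorem they have a common fixed point $Y$ in it. In a cylinder model containing $B'$, the operator $Y\in\cR(B')$ also commutes with the Weyl operators supported off $B'$, and hence with all those supported off $B$. Lemma \ref{lem:dual}(a) gives $Y\in\F(B)$. Since $\eps$ was arbitrary, $A\in\F(B)$.
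\end{proof}

\begin{theorem}\label{thm:main}
Let $m>0$, and let the real potential $V$ be the Fourier transform of a finite measure with compact support in $\{\beta^2<2\pi\}$. The locally covariant theory $\A$ defined by \eqref{eq:lag} is dynamically local if and only if $V$ is not even.
\end{theorem}
\begin{proof}
Suppose that $V$ is not even, and fix $\Ms$ and $O$. Let $K$ have a multi-diamond neighbourhood based in $O$. The intersection of $J(K)$ with the base is compact, so there is a slice $B\subset O$ with $K\subset D(B)$. Then $B^\perp\subset K^\perp$, and
\[
 \Ab(\Ms;K)\subset\Ab(\Ms;B)=j_B\F(B)\subset\Ak(\Ms;O).
\]
For the reverse inclusion, let $B\subset O$ be any slice. By lemma \ref{lem:dual}(b), each element of $j_B\F(B)$ is a product of elements of algebras $j_K\F(K)=\Ab(\Ms;K)$, where $K\subset B$ is a finite union of arbitrarily short disjoint arcs. Such a $K$ has a relatively compact multi-diamond neighbourhood based in $O$. Hence $\Ak(\Ms;O)\subset\Adyn(\Ms;O)$.

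Now suppose that $V$ is even. For each connected spacetime $\Ns$ with compact Cauchy surfaces we have $\F(\Ns)\cong B(\cH)$, and this algebra contains the parity $P$. We can characterise $P$ intrinsically, as the unitary which implements $\phi\mapsto-\phi$ and has expectation value $1$ in every normal pure quasifree state. (All such states are given by even vectors \cite{shale}.) It is therefore preserved by the arrows of $\F$ between such spacetimes. Since the $S$-matrices are even, \eqref{eq:change} shows that $j_\Sigma(P)$ is independent of $\Sigma$. So $j_\Sigma(P)$ is preserved by the corresponding arrows of $\A$, and is fixed by every relative Cauchy evolution. It thus belongs to $\Adyn(\Ns;O)$ for every $O$. But if $O$ is a short diamond, it fails to commute with Weyl operators localised spacelike to $O$. By causality, it does not belong to $\Ak(\Ns;O)$.
\end{proof}

The theorem includes the case $V=0$. This is consistent with \cite{dynloc2}, where the free massive field is described by its Weyl $C^*$-algebra, which does not contain $P$. Passing to local von Neumann algebras destroys dynamical locality, and any odd component of the interaction restores it.

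\subsection{Inequivalence of the theories}

Finally, we check that the interaction is a property of the functor, and cannot be removed by a change of variables.

\begin{theorem}\label{thm:ineq}
Let $\A$ and $\A'$ be the theories defined by $(m,V)$ and $(m',V')$, where $\mu$ and $\mu'$ have no atom at $0$. They are naturally isomorphic if and only if $m'=m$ and $V'(\varphi)=V(\pm\varphi)$ for one choice of sign.
\end{theorem}
\begin{proof}
The map $\phi\mapsto-\phi$ gives a natural isomorphism between the theories with potentials $V(\pm\varphi)$. Conversely, let $\zeta$ be a natural isomorphism. On the flat cylinder, identify both algebras with $B(\cH)$ through the data at $t=0$. Then $\zeta$ is an automorphism of $B(\cH)$, hence inner, and it intertwines the relative Cauchy evolutions. So it maps each $R[h]$ to the corresponding $R'[h]$, up to a phase. Taking the limits in lemma \ref{lem:pulse}, we find that it maps $K(k,t_0)$ to $K(\kappa k,t_0)$ up to a phase, where $\kappa=m'^2/m^2$.

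Hence $T_i^s\mapsto T_i^{\kappa s}$ extends to an automorphism of the group $\mathcal G$ in the proof of lemma \ref{lem:even}. By \eqref{eq:sl2}, the trace of $T_1^sT_2^{s'}$ on $E$ is $2-ss'/4$. For $ss'\neq0$, this element therefore has central square exactly when $ss'=8$. This forces $\kappa=1$, so $m'=m$.

It follows that $\zeta$ fixes all group commutators formed from the $K(k,t_0)$. Apply the proof of lemma \ref{lem:even} to the fixed-point algebra of $\zeta$. It shows that $\cL$ contains the data supported in any proper arc. Arbitrary data are a limit of sums $u+v$, with $u,v$ supported in two overlapping arcs and $\sigma(u,v)\ne0$, so by \eqref{eq:L} they also lie in $\cL$. Thus $\zeta$ fixes all even operators, and $\zeta=\Ad e^{i\theta P}$ for some $\theta$. For an odd local unitary $v$, the operator $\zeta(v)=e^{2i\theta P}v$ must commute with odd unitaries localised spacelike to $v$. So $\sin2\theta=0$, and $\zeta$ is the identity or $\Ad P$. After reflecting $V'$ if necessary, we may assume that it is the identity.

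By lemma \ref{lem:pulse}, the $S$-matrices $S(Z_s)$ of the two theories now agree up to a phase. Applying lemma \ref{lem:first} to the ratio of the matrix elements at $z$ and at $0$, we see that the Fourier transform of $w(\mu-\mu')$ is constant. Hence $\mu=\mu'$.
\end{proof}

\appendix
\section{Appendix}\label{appx}

\begin{proof}[Proof of lemma \ref{lem:conv}]
We use the energy estimates for $(\partial_t^2-\partial_x^2+q)\psi=f$ at the levels $H^1\oplus L^2$ and $L^2\oplus H^{-1}$, with $f\in L^1_tL^2_x$ and $f\in L^1_tH^{-1}_x$ respectively. Their constants depend on $q$ only through $\int\|q\|_\infty dt$, and they also hold for functions with values in a Hilbert space. Recall that a function which is bounded in $H^1_x$, with time derivative bounded in $L^2_x$, is bounded and $\frac12$-H\"older in $(t,x)$.

\emph{Normalisation.} Put $\psi_n^0=e^{inx-i|n|t}$ and $r_n=\psi_n-\psi^0_n$. For $\|c\|_{\ell^2}\le1$, the function $\sum c_nr_n$ has data bounded in $H^1\oplus L^2$, and its source $-q\sum c_n\psi^0_n$ is bounded in $L^1_tL^2_x$. So it has bounded energy, as does $\sum c_n\omega_n^{-1}\psi_n^0$. Hence $y\mapsto(r_n(y))_n$ and $y\mapsto(\omega_n^{-1}\psi^0_n(y))_n$ are bounded $\frac12$-H\"older maps into $\ell^2$. Also $\omega_n^{-1}-|n|^{-1}=O(|n|^{-3})$. The two-point function $\sum(4\pi\omega_n)^{-1}\psi_n(y)\overline{\psi_n(y')}$ therefore differs by a $\frac12$-H\"older function from $\sum_{n\ne0}(4\pi|n|)^{-1}\psi_n^0(y)\overline{\psi_n^0(y')}$. The real part of the latter is
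\[
 -\frac1{4\pi}\log\Big|4\sin\frac{x-t}2\sin\frac{x+t}2\Big|,\qquad (t,x)=y-y' .
\]
It follows that $\|\phi_q(\rho_{\eps,p})\Psi_0\|^2=c_\eps(p)+d(p)+O(\eps^{1/2})$, with $d$ bounded and continuous. This proves \eqref{eq:norm}. The bound on the density gives $c_\eps\le\frac1{2\pi}\log(1/\eps)+C$, so that both $e_\eps^\eta$ and the normal-ordered exponential have norm at most $C\eps^{-\gamma}$.

\emph{Growth of the energy.} Let $V_\eps(t)=\int dx\int\lambda e_\eps^\eta\,d\mu$, with propagator $S_\eps(t,s)$, and put $\Lambda(t)=\int d|\mu|\,\|\lambda(\beta,t,\cdot)\|_2$. Write $\psi(\rho)=\int\psi\,d\rho$. The function $\psi=\sum c_n\psi_n$ has data of norm at most $C\|c\|_{\ell^2}$ in $L^2\oplus H^{-1}$. By the bounds on the mollifier,
\[
 \int dx\,|\psi(\rho_{\eps,(t,x)})|^2\le\frac C\eps\int_{|s-t|\le C\eps}\|\psi(s,\cdot)\|_2^2\,ds\le C\|c\|^2_{\ell^2}.
\]
Now $\omega_n^{1/2}[a_n,e^{i\beta\phi_q(\rho)}]=i\beta(4\pi)^{-1/2}\,\overline{\psi_n(\rho)}\,e^{i\beta\phi_q(\rho)}$. The dual of the last estimate therefore gives
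\[
 \Big(\sum_n\omega_n\big\|[a_n,V_\eps(t)]\Psi\big\|^2\Big)^{1/2}\le C\eps^{-\gamma}\Lambda(t)\|\Psi\| .
\]
The bounded operators $V_\eps$ preserve the domain of $a_n$ and have bounded commutators with it. So the Dyson series yields
\[
 [a_n,S_\eps(t,s)]=-i\int_s^tS_\eps(t,r)\,[a_n,V_\eps(r)]\,S_\eps(r,s)\,dr .
\]
By Minkowski's inequality,
\begin{equation}\label{eq:growth}
 \|H_0^{1/2}S_\eps(t,s)\Psi\|\le\|H_0^{1/2}\Psi\|+C\eps^{-\gamma}\|\lambda\|\,\|\Psi\| .
\end{equation}

\emph{Change of mollifier.} Let $\rho,\rho'$ be two mollifiers at scale $\eps$, and let $\phi^-$ be the annihilation part of $\phi_q$. The function $\phi^-(y)\Psi$ is an $\cH$-valued solution with energy at most $C\|H_0^{1/2}\Psi\|^2$. Poincar\'e's inequality on the disc of radius $C\eps$ about $p$ bounds $\|\phi^-(\rho_p'-\rho_p)\Psi\|^2$ by a constant times the integral of $\|\partial\phi^-\Psi\|^2$ over that disc. Hence
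\[
 \int dx\,\|\phi^-(\rho'_{(t,x)}-\rho_{(t,x)})\Psi\|^2\le C\eps^2\|H_0^{1/2}\Psi\|^2 .
\]
Put $X_s=\wick{e^{i\beta\phi_q(\rho+s(\rho'-\rho))}}$ for $0\le s\le1$, so that $\|X_s\|\le C\eps^{-\gamma}$. As forms on the domain of $H_0^{1/2}$,
\[
 \frac{dX_s}{ds}=i\beta\big(\phi^-(\rho'-\rho)^*X_s+X_s\,\phi^-(\rho'-\rho)\big).
\]
We integrate in $s$, $x$ and $\beta$, and use \eqref{eq:norm}. This gives
\begin{multline*}
 |\langle\Psi,(V_\eps(t)-V'_\eps(t))\Psi'\rangle|\\
 \le C\Lambda(t)\Big[\eps^{1-\gamma}\big(\|H_0^{1/2}\Psi\|\|\Psi'\|+\|\Psi\|\|H_0^{1/2}\Psi'\|\big)+\eps^{\delta}\|\Psi\|\|\Psi'\|\Big].
\end{multline*}

\emph{Convergence.} Combine the last estimate with \eqref{eq:growth}, noting that $1-2\gamma=2\delta$. For any $s,s'\in[-T,T]$, the function
\[
 t\mapsto\langle S_\eps(t,s)\Psi,S'_\eps(t,s')\Psi'\rangle
\]
then has total variation at most $C\eps^\delta\|\lambda\|\|\Psi\|_1\|\Psi'\|_1$. Taking $s=T$ and $s'=-T$ bounds $\langle\Psi,(S_\eps-S_\eps')\Psi'\rangle$ by this quantity. Taking $s=s'=\mp T$ and $\Psi'=\Psi$ bounds $\|(S_\eps-S'_\eps)\Psi\|^2$ and $\|(S_\eps^*-S_\eps'^*)\Psi\|^2$ by $C\eps^\delta\|\Psi\|_1^2$. We may take $\rho'_\eps=\rho_{\eps'}$ for any $\eps'\in[\eps/2,\eps]$. Summing over dyadic scales shows that $S_\eps$ and $S_\eps^*$ converge strongly, with the rates \eqref{eq:rates}. The limit is therefore unitary, and the same bounds show that it is independent of the mollifier.
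\end{proof}

\begin{lemma}\label{lem:order}
Let $v(p)$ be a strongly measurable family of self-adjoint operators on a finite measure space, with $\|v(p)\|\le b$. Let $\tau,\tau'$ be bounded measurable functions with null level sets. Suppose that $v(p)$ and $v(p')$ commute for all pairs ordered oppositely by $\tau$ and $\tau'$, apart from a set of pairs of measure $\nu$. Then the exponentials of $-i\int v$ ordered by $\tau$ and by $\tau'$ differ in norm by at most $2b^2\nu$.
\end{lemma}
\begin{proof}
Divide the space into cells, using a grid in $(\tau,\tau')$, and associate to each cell $C$ the unitary $\exp(-i\int_Cv)$. Multiply these in the two lexicographic orders. The products approximate the two ordered exponentials in norm, with error $O(\sum\nu_j^2)$, where the $\nu_j$ are the measures of the strips of the grid. This error tends to zero with the mesh.

One product is turned into the other by transposing each inverted pair of cells once. All pairs of points in an inverted pair of cells $C,C'$ are ordered oppositely by $\tau$ and $\tau'$. The transposition costs at most $\|[\int_Cv,\int_{C'}v]\|$, which is at most $2b^2$ times the measure of the exceptional pairs in $C\times C'$. Summing proves the claim.
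\end{proof}

\end{document}
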